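# Rigorous percolation probabilities for deterministic partially self-avoiding walks in random media: dependence on the starting point and on the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A walker with memory $\mu$ moves among $N$ uniformly random points, always jumping to the nearest point that is not one of the last $\mu$ it has occupied. For a line segment and a start at its leftmost point, a mean field calculation by Terçariol, González and Martinez gives the probability $(1-2^{-\mu})^{N-\mu-1}$ that every point is visited, so that memory $\log_2N$ suffices. We prove this formula with error at most $4\mu2^{-\mu}$, and then treat interior starting points and higher dimensions. For a random start on the segment, the probability is $[\rho+(1-\rho)\mu/N]\,e^{-\lambda}(1-e^{-\lambda})/\lambda+o(1)$, where $\lambda=N2^{-\mu}$ and $1/2<\rho<0.537$. Full exploration with probability tending to one therefore requires $\mu=N-o(N)$. In every dimension $d\ge2$, the characteristic range $2^\mu$ gives way to at most $\exp(\mu^{1-\beta})$ points away from the boundary, with $\beta>0$. With high probability, no starting point then leads to full exploration if $\mu\le(\ln N)^{1+\beta}$.

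## I. INTRODUCTION

A walker that sees only its neighborhood must rely on memory to avoid returning to the same places. The deterministic tourist walk [1] is a simple setting in which to ask how much memory is needed to explore a disordered medium.

The medium consists of $N$ independent uniform points in a $d$-dimensional cube. The walker remembers the last $\mu\le N-1$ points it has occupied, including the present one. All other points are *free*, and each step leads to the nearest free point. Once the memory is full, each step *releases* its oldest entry. The walk *percolates* if it visits all $N$ points.

Analytical results are available for $\mu=1$ [2] and, in a mean field model, for $\mu=2$ [3]. Large memories were treated by Terçariol, González and Martinez [4,5]. For $d=1$ and a start at the leftmost point, they obtained the approximation $P_N(\mu)\approx(1-2^{-\mu})^{N-\mu-1}$ for the percolation probability, with a crossover at $\mu_1=\log_2N$. They also proposed extending the calculation to $d$ dimensions. Simulations indicate that transients grow exponentially with $\mu$ on the line and much more slowly in the plane [1], but we know of no proof of this difference. One obstacle is that the first $\mu$ steps are those of the *greedy walk*, which has infinite memory and is poorly understood for $d\ge2$ [6].

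The presentation is organized as follows. In Sec. II we show that, for $\mu\ge4$ and every $N>\mu$,
$$0\le(1-2^{-\mu})^{N-\mu-1}-P_N(\mu)\le4\mu2^{-\mu}.\tag{1}$$

In Sec. III the walker starts at the $k$th point of the segment. Let $N\to\infty$, with $k$ and $\mu$ depending on $N$ in any way such that $m\to\infty$ and $|m-\mu|\to\infty$ for both $m=k-1$ and $m=N-k$. We prove that the percolation probability is
$$P_{N,k}(\mu)=\frac{\Phi(k-1)+\Phi(N-k)}2+o(1),\qquad
\Phi(m)=\begin{cases}e^{-N/2^\mu},&m<\mu,\\ \rho\,e^{-(N+m)/2^\mu},&m>\mu,\end{cases}\tag{2}$$
where $\rho$ is a constant with $1/2<\rho<0.537$. For a uniformly chosen start this gives, uniformly in $\mu$,
$$\overline P_N(\mu)=\Big[\rho+(1-\rho)\frac\mu N\Big]\,e^{-\lambda}\,\frac{1-e^{-\lambda}}\lambda+o(1),\qquad\lambda=N2^{-\mu}.\tag{3}$$

In Sec. IV we take $d\ge2$ and a cube of volume $N$. Call a point a *bulk point* if its distance to the boundary exceeds $4\mu^4$. For large $N$ and $\mu\ge\sqrt{\ln N}$, we prove that with probability at least $1-1/N$, simultaneously for all starting points,
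$$\#\{\text{visited bulk points}\}\le\exp(\mu^{1-\beta}),\qquad\beta=\frac1{300d}.\tag{4}$$
It follows that memory $(\ln N)^{1+\beta}$ does not allow percolation. Final remarks are given in Sec. V.

## II. LINEAR MEDIA WITH A START AT THE BOUNDARY

Let $s_1<\dots<s_N$ be the points and $x_j=s_{j+1}-s_j$ the gaps. The walk is unchanged by rescaling, so we may take the gaps to be independent exponential variables of mean one [4].

### A. Barriers

The gap $x_j$, with $j>\mu$, is a *right barrier* if
$$x_j>x_{j-\mu}+\dots+x_{j-1}.$$
This has probability $2^{-\mu}$. Left barriers are defined by reflection.

As observed in Ref. [4], a right barrier is never crossed from left to right. Indeed, one of $s_{j-\mu},\dots,s_j$ is always free, and it is nearer than $s_{j+1}$ to a walker at any $s_i$ with $i\le j$. A walker leaving $s_1$ advances until the first right barrier. Thus $P_N(\mu)=\Pr(G_{N-1})$, where $G_j$ is the event that none of $x_1,\dots,x_j$ is a right barrier.

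### B. Bounds on the percolation probability

Let $\eta_j$ be the conditional probability that $x_j$ is a right barrier given $G_{j-1}$, with $\eta_j=0$ for $j\le\mu$. For $j>\mu$, integration over $x_j$ gives
$$\eta_j\Pr(G_{j-1})=\mathrm E\big[1_{G_{j-1}}e^{-(x_{j-\mu}+\dots+x_{j-1})}\big]=2^{-\mu}\Pr(\tilde x\in G_{j-1}),\tag{5}$$
where $\tilde x$ is obtained by halving $x_{j-\mu},\dots,x_{j-1}$.

Halving these gaps creates no right barrier among the first $j-1$ gaps, and it does not affect $G_{j-\mu-1}$. The last probability in Eq. (5) therefore lies between $\Pr(G_{j-1})$ and $\Pr(G_{j-\mu-1})$. Hence
$$2^{-\mu}\le\eta_j\le2^{-\mu}\prod_{i=j-\mu}^{j-1}(1-\eta_i)^{-1}.$$

For $\mu\ge4$, the equation $p(1-p)^\mu=2^{-\mu}$ has a root $p_\mu\le2^{1-\mu}$, because $(1-2^{1-\mu})^\mu\ge1/2$. Induction gives $\eta_j\le p_\mu$. With $M=N-\mu-1$, we obtain
$$(1-p_\mu)^M\le P_N(\mu)\le(1-2^{-\mu})^M.\tag{6}$$
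The upper bound holds for every $\mu\ge1$. Since $M(1-2^{-\mu})^{M-1}\le2^\mu$, the two bounds differ by at most
$$2^\mu p_\mu-1=(1-p_\mu)^{-\mu}-1\le4\mu2^{-\mu}.$$
This proves Eq. (1).

## III. LINEAR MEDIA WITH AN INTERIOR START

A walker starting inside the segment must turn around at one end before it can reach the other. To study this turn, we extend the gaps to a two-sided independent sequence.

### A. Gates

Call $x_j$ a *right gate* if $x_i<x_j+\dots+x_{i-1}$ for every $i>j$. Left gates are defined by reflection.

If $S_n$ is the sum of the first $n$ of a sequence of independent unit exponentials, the ratios $S_n/S_{n+1}$ are independent, and $\Pr(S_n/S_{n+1}<1/2)=2^{-n}$. A given gap is thus a right gate with probability $\prod_{n\ge1}(1-2^{-n})>0$. By ergodicity, gates of both kinds occur with positive density.

Suppose the walker crosses the right gate $x_j$ by stepping to $s_{j+1}$, and that the next point on its right is free whenever it is needed. At $s_i$, the free points on its left have index at most $\max(j,i-\mu)$. Therefore *it advances point by point until it meets a right barrier or the end of the medium*.

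In particular, the greedy walk eventually crosses a gate and never turns again. Its final direction is right or left with probability $1/2$ each, as is known [6].

We also need the law of its turns. After $n$ steps the greedy walker has searched an interval of length $S_n$ and stands at one of its ends. The next search extends past the opposite end exactly when $S_{n+1}>2S_n$, and it then stops on either side with probability $1/2$. Turns therefore occur independently, with probabilities $2^{-n-1}$, $n\ge1$. The probability of at most one turn and a final motion to the right is
$$\frac12\prod_{n\ge2}(1-2^{-n})\Big(1+\sum_{n\ge2}\frac1{2^n-1}\Big)=0.46399\ldots\tag{7}$$

### B. Reflection probability

Write $a_j=s_{N-\mu+j}$. Suppose the walker has just visited $a_1,\dots,a_\mu$ in this order, so that it must jump back to $a_0$.

Let $(a_{-g-1},a_{-g})$ be the nearest left gate on the left of $a_0$, and $(a_n,a_{n+1})$ the nearest right gate on its right. Put $J=\{a_{-g},\dots,a_n\}$. We say that the walker is *reflected* if it ever steps to $a_{-g-1}$.

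*As a function of the gaps around $a_0$, this event is the same for all $\mu\ge|J|$.* To prove this, start a new round whenever the walker has just traversed the block $a_{n+1},\dots,a_\mu$. The memory then consists of an ordered list $\pi$ of $n$ points of $J$, followed by the block. Initially $\pi=(a_1,\dots,a_n)$.

The walker jumps to the rightmost free point, which lies in $J$. During the next $\mu$ steps, the entries of $\pi$ and then those of the block are released in order, and no point visited in the new round is released. After at most $|J|$ visits in $J$, the walker must therefore step to $a_{-g-1}$ or to $a_{n+1}$.

In the second case the block points are released in time for it to run to $a_\mu$. The gate inequalities exclude barriers on the way, and a new round starts with a new list $\pi'$.

The choices made in $J$ depend only on $\pi$ and on the positions $a_{-g-1},\dots,a_{n+1}$. They define a map, independent of $\mu$, that sends $\pi$ either to a new list or to reflection. Let $\mathcal R$ be the event that iterating this map ends in reflection, and define
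$$\rho=\Pr(\mathcal R).$$

In the first round, $a_1,a_2,\dots$ are released before they can be needed. This round is therefore the greedy walk from $a_0$, and it ends in reflection with probability $1/2$. If it turns at most once and leaves to the right, then $\pi'=\pi$ and the walker is trapped. Eq. (7) gives $\rho\le0.5361$.

Reflection can also occur in a later round. Take
$$(a_{-3},\dots,a_5)=(-35,-10,-2,0,1,2,4,11,40),$$
with the first of these gaps a left gate and the last a right gate. The first round visits $0,1,2,4,-2,-10,11,40,\dots$ The second visits $2,1,0,-2,4,11,-10,-35,\dots$ All the comparisons involved are strict, so this behavior has positive probability. Hence
$$1/2<\rho<0.537.$$

### C. Percolation probability

We now prove Eq. (2). By passing to subsequences, we may suppose that $\lambda=N2^{-\mu}$ is bounded or tends to infinity.

If $\lambda\to\infty$, consider the longer side of $s_k$. Percolation requires that it contain no barrier in the outward direction. By Eq. (6), this has probability at most $(1-2^{-\mu})^{(N-1)/2-\mu}\to0$. Both sides of Eq. (2) then vanish.

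Suppose that $\lambda$ is bounded, so that $\mu\to\infty$. Choose $b\to\infty$ so slowly that it is negligible compared with $\mu$, $m$ and $|m-\mu|$, for both values of $m$. With probability tending to one, the nearest gates around $s_k$, $s_{N-\mu}$ and $s_{\mu+1}$ are within $b$ places of these points.

The walker starts as a greedy walker and crosses a gate within $2b+1$ steps. By symmetry it suffices to consider a crossing to the right, with $m=N-k$. The walker then runs to $s_N$, unless a right barrier prevents percolation. There are two cases.

1. If $m>\mu$, it arrives in the state studied in Sec. III B. If $\mathcal R$ fails, it never visits $s_1$. If $\mathcal R$ holds, it runs left until it reaches a left barrier or $s_1$. Percolation thus occurs exactly when $\mathcal R$ holds, there is no right barrier among $m+O(\mu)$ specified gaps, and there is no left barrier among $N+O(\mu)$ specified gaps.

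2. If $m<\mu$, nothing has been released when it reaches $s_N$. It jumps to the first unvisited point on the left and crosses the left gate near $s_k$ before any release. Apart from an event of probability $O(\mu2^{-\mu})$, percolation occurs exactly when there is no left barrier among $N+O(\mu)$ specified gaps.

Up to probability $o(1)$, the initial direction and $\mathcal R$ are determined by disjoint windows of $2b$ gaps. The barrier events involving these windows have total probability $O(\mu2^{-\mu})$. The direction, $\mathcal R$ and the absence of barriers are therefore asymptotically independent.

It remains to compute the probability of no barrier. We use the Chen–Stein bound [9]. Suppose each event $A$ of a finite family is independent of the collection of events outside a neighborhood of $A$. Then the probability that none occurs differs from $\exp[-\sum\Pr(A)]$ by at most
$$\sum\Pr(A)\Pr(A')+\sum_{A'\ne A}\Pr(A\cap A'),$$
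where both sums run over neighboring pairs. Here we take barrier events to be neighbors if they involve a common gap, which gives $O(N\mu)$ pairs.

Two distinct barriers of the same kind have joint probability at most $4^{-\mu}$, by the halving argument of Eq. (5). For a right barrier at $i$ and a left barrier at $j$, there are three dependent cases.

- If $i=j$, the gap exceeds half the sum of its $2\mu$ neighbors. This has probability $(4/9)^\mu$.
- If $0<i-j\le\mu$, each gap would exceed the other, which is impossible.
- If $\mu<i-j\le2\mu$, the two sums share $l\le\mu$ gaps. The joint probability is $3^{-l}4^{-(\mu-l)}\le3^{-\mu}$.

The Chen–Stein error is thus $O(N\mu(4/9)^\mu)=o(1)$. The two cases above contribute $\rho e^{-(N+m)/2^\mu}$ and $e^{-N/2^\mu}$, respectively, which proves Eq. (2).

Averaging over $k$, where the excluded values form a vanishing fraction, gives
$$\overline P_N(\mu)=e^{-\lambda}\Big[\frac\mu N+\rho\int_{\mu/N}^1e^{-\lambda v}\,dv\Big]+o(1).$$
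This is Eq. (3), because along subsequences either $\mu/N\to0$ or $\lambda\to0$.

## IV. MEDIA OF DIMENSION TWO AND HIGHER

We show that a walker approaching a large unexplored region is trapped there with probability at least $\exp(-\mu^{1-\beta})$. Repeated attempts at trapping in unexplored space were used by Basdevant, Coupier, Gouéré and Théret [7] for a related walk without memory. Their traps are isolated clusters. Prescribing such a cluster of $\mu+1$ points costs a probability at least exponentially small in $\mu$, which is too much here.

Our trap is a cycle of $\mu+1$ points, almost all supplied by typical pieces of greedy walk. Closing a loop with two long paths recalls Hammersley's construction of self-avoiding polygons [8]. The main task is to keep different pieces from interfering with each other.

We work first with a Poisson process of unit density. Constants $C,c>0$ depend only on $d$ and may change from line to line, and $\mu$ is large. The first coordinate is called the *height*.

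### A. Routes and their weights

We reveal the medium by growing a ball around the walker until it meets a free point. At any stopping time of this search, the process in the unexplored region is still Poisson and independent of what has been revealed [11]. For the greedy walk, the new volumes searched in successive steps are independent unit exponentials.

A *route* is a sequence $\gamma=(y_0,\dots,y_m)$. Let $B_i$ be the closed ball of center $y_i$ and radius $r_i=|y_{i+1}-y_i|$, and let $E(\gamma)=\bigcup_iB_i$. The route is *admissible* if $y_j\notin B_i$ whenever $j\ge i+2$. Its *weight* is
$$w(\gamma)=e^{-|E(\gamma)|}.$$

By the Mecke equation [10], $w$ is the probability density of the first $m$ steps of the greedy walk, on the set of admissible routes. The weight of a set of such routes is the integral of $w$ over $y_1,\dots,y_m$. An admissible concatenation has at least the product of the weights of its parts.

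We need a standard packing bound. In an admissible route, the points $y_i$ with $r_i\ge u$ are at least $u$ apart. The balls of radius $u/2$ around them have disjoint interiors and lie in $E(\gamma)$, so there are at most $C|E(\gamma)|u^{-d}$ of them. Integration over $u\ge1$ converges because $d\ge2$, and gives
$$\sum_ir_i\le m+C|E(\gamma)|,\qquad\max_ir_i^d\le C|E(\gamma)|.\tag{8}$$

Set $L=\lfloor\mu^{1/(2d)}\rfloor$. Run the greedy walk from the origin until its first point outside $[-L,L]^d$, and let $T$ be the number of steps. With probability $1-o(1)$, we have $T\le CL^d$, and the volume searched in the first $t$ steps is at most $2t+\sqrt L$ for all $t$. Eq. (8) then gives
$$cL\le T\le CL^d,\qquad|E|\le CT,\qquad\sum_ir_i\le CT,\qquad r_i\le CT^{1/d}.\tag{9}$$

The walk consequently lies in $[-CL,CL]^d$. With probability $1-o(1)$, no unit ball in this cube contains more than $\ln^2L$ points. Also, any two of its points, including the origin, differ by at least $L^{-3d}$ in every coordinate.

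By symmetry, with probability at least $1/(3d)$ all these properties hold and the last point has height greater than $L$. We fix a value of $T$ and a unit cube for the last point, so that the probability is still at least $L^{-C}$. A route with all these properties is called a *piece*. Its last point is its highest.

### B. Wires

Pieces will be joined by specially placed points. Let $\omega$ be a curve made of at most three segments or circular arcs of radius at least one, with length $1\le\ell\le L^C$. Let $Z$ be a finite set at distance at least $L^{-C}$ from $\omega$, with at most $C\ln^2L$ points in each unit ball.

*There is an admissible route on $\omega$, joining its ends, whose balls miss $Z$. It has at most $C\ell\ln^3L$ steps, each of length at most $1/2$. It remains admissible, and its balls still miss $Z$, if its points are moved by at most $\theta=L^{-C'}$, for a large enough $C'$.* We call such a route a *wire*.

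To construct it, put $f(x)=\min\{1,\operatorname{dist}(x,Z)\}$. Take equally spaced points on $\omega$, including its ends, with spacing a sufficiently high power of $1/L$. For each of these points $x$, choose $s(x)\in[f(x)/4,f(x)/2]$ such that no distance from $x$ to another of them lies in $(s(x),s(x)+L^{-C''}]$. This is possible because there are only polynomially many points.

Among the routes on these points that join the ends and obey $|y_{i+1}-y_i|\le s(y_i)$, take one with the fewest steps. Minimality gives
$$|y_j-y_i|>s(y_i)+L^{-C''}\qquad(j\ge i+2).$$
This proves admissibility with a margin, and $s\le f/2$ keeps the balls away from $Z$.

Simply advancing along $\omega$ takes at most $1+C\int_\omega dx/f(x)$ steps. At most $C\ell\ln^2L$ points of $Z$ lie within distance one of $\omega$, and each contributes at most $C\ln L$ to the integral. This proves the bound on the number of steps.

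### C. Towers

Put $W=\lceil\mu^{1-1/(250d)}\rceil$. We prove the following statement.

*There are integers $H\le C\mu$ and $m$, with $|m-(\mu/2-100W)|\le2W$, and a set of admissible $m$-step routes from the origin with weight at least $\mu^{-CW}$, with the following shape. The first and last ten steps are the vertical unit steps from $0$ to $10e_1$ and from $(H-10)e_1$ to $He_1$, up to errors $1/100$ in position. The balls of all other steps lie at heights between $9$ and $H-9$, within distance $W$ of the vertical axis.*

We call these routes *towers*.

#### 1. Stacking the pieces

If $T\le L^{1.01}$, call the pieces *short* and set $D=L^{0.99}$. Otherwise set $D=C_0L$, with $C_0$ so large that $D$ exceeds $L$ plus twice any step of a piece. In both cases $D\le CTL^{-0.01}$.

Take $K=\lfloor(\mu/2-100W)/T\rfloor$ independent pieces. Reverse the horizontal coordinates of every second one, so that their horizontal displacements cancel in pairs up to $O(1)$. Note that
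$$(KD+L)\ln^3L=o(W).\tag{10}$$

Let $\xi_0,\xi_1,\dots$ be independent and uniform in the cube of side $D$ centered at $3De_1$. Start the first piece at $(L+10)e_1+\xi_0$. If the $j$th piece $\mathcal P$ ends at $y$, start the next piece $\mathcal Q$ at $y+\xi_j$.

Join $y$ to this point by a curve that rises by $D$, moves horizontally, and rises again. Join $10e_1$ to the first piece, and the last piece to $(H-10)e_1$, in the same way. We can fix $H\le C\mu$ so that the last piece always ends between $2D$ and $C(KD+L)$ below height $H$.

With probability $1-o(1)$ over $\xi_j$, the joining curve stays at distance $L^{-C}$ from all points of $\mathcal Q$ except the first. For its last segment, this follows from the separation of coordinates in a piece. For the other two segments, it follows because each point of $\mathcal Q$ is uniform in a cube of side $D$. Likewise, the points of $\mathcal P$ and $\mathcal Q$ are $L^{-C}$ apart. We place a wire on each curve, taking for $Z$ the points of the next piece other than its first.

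These wires avoid the earlier balls. Since $y$ is the highest point of $\mathcal P$,
$$|y+se_1-y_i|^2\ge r_i^2+s^2\qquad(s>0).$$
This gives a margin that is a power of $1/L$ on the first segment. The rest of the curve lies above all balls of $\mathcal P$.

The piece after $\mathcal Q$ lies at least $2.5D$ above the first point of $\mathcal Q$. The only possible violations of admissibility are therefore points of $\mathcal Q$ lying in $E(\mathcal P)$. We call them *conflicts*.

If the pieces are not short, the choice of $D$ excludes conflicts. For short pieces their expected number, over $\xi_j$, is at most
$$(T+1)|E(\mathcal P)|/D^d\le CL^{2.02-0.99d}.\tag{11}$$
For $d\ge3$ there are thus no conflicts, with probability $1-o(1)$.

#### 2. Removing conflicts in the plane

Let $d=2$ and let the pieces be short. All their steps are shorter than $R=L^{0.51}$.

By Eq. (9), the $5L^{0.7}$-neighborhood of $\mathcal Q$ has area at most $CTL^{0.7}$. A fixed point belongs to it with probability at most $CL^{-0.27}$. Together with Eq. (11) and Markov's inequality, this shows that with probability $1-o(1)$:

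- there are at most $L^{0.05}$ conflicts;
- the last point $y$ of $\mathcal P$ is outside this neighborhood;
- the steps of $\mathcal P$ starting in this neighborhood satisfy $\sum(1+r_i)\le L^{0.75}$.

Surround each conflict by a disk of radius $u=L^{0.65}$. Whenever two disks intersect, replace them by a disk that contains both and whose radius is the sum of theirs. The final disks are disjoint and have radii at most $L^{0.7}$.

Shrink each disk by one, and move its center by less than one. Choose the new center so that no line through it and a point of $\mathcal P$ passes within $L^{-C}$ of another point of $\mathcal P\cup\mathcal Q$. The excluded centers have small total area when $C$ is large.

The disks lie more than $2D$ above the first point of $\mathcal P$. They also stay at least $L^{0.7}$ away from the curve leaving $y$. Changes inside them therefore interfere neither with the joining wires nor with the other junctions.

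Define the *depth* of a point as its distance to the outside of its disk, and the depth of a ball as the greatest depth of its points. Conflicts have depth at least $u-2$.

An *excursion* is a maximal run of consecutive points of $\mathcal P$ in a disk. Call it *deep* if one of its points reaches depth $u/3$. Such an excursion uses length at least $u/3$, so there are at most $3L^{0.1}$ deep excursions in total.

In each disk, number the deep excursions $p=1,2,\dots$ in time order. Choose
$$t_p\in[u/3+10Rp,\ u/3+10Rp+1]$$
so that no ball of $\mathcal P$ has depth within $L^{-2}$ of $t_p$.

If no point of excursion $p$ reaches depth $t_p+3R$, leave it unchanged. Otherwise, let $y_i$ be its first point whose ball reaches depth $t_p$, and let $y_j$ be its last point of depth at least $t_p+3R$. Then $j\ge i+2$, and $y_j$ has depth less than $t_p+4R$. Make the following changes.

1. Delete $y_{i+1},\dots,y_{j-1}$.
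2. Step radially from $y_i$ to depth $t_p$. The new ball lies inside $B_i$.
3. Continue by a wire that goes radially inward to a depth between $t_p+R$ and $t_p+2R$, follows a circle, and then goes radially inward to $y_j$.

For this wire, $Z$ consists of the points of $\mathcal Q$ and the points of $\mathcal P$ after $y_j$. The choice of center keeps the radial segments at distance $L^{-C}$ from $Z$. We choose the radius of the circle to do the same.

After these changes, all balls of excursion $p$ have depth less than $t_p+5R$, and hence less than $t_{p+1}-4R$. Steps outside the deep excursions have balls of depth less than $u/3+R$.

Each new wire therefore lies deeper than all earlier balls. The only exception is its first point, which lies on the ball leading to it, as it should. The wire's own balls miss the later points of the pieces by the choice of $Z$, and miss later wires because these lie deeper or elsewhere.

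Finally, $RL^{0.1}=o(u)$, so no remaining ball reaches depth $u/2$. No conflict is left, and the route is admissible. At each junction we have deleted at most $L^{0.75}$ points and added at most $CL^{0.8}\ln^3L$.

#### 3. Weight of the towers

Move every added point, other than the first points of the pieces, independently and uniformly in a ball of radius $\theta$. All the margins above are powers of $1/L$, so admissibility is preserved. By Eq. (10), at most $W$ points are added or deleted, and the route has the required shape and number of steps.

Regard this as a random procedure applied to $K$ independent stopped greedy walks and to the offsets $\xi_j$. It succeeds with probability at least $L^{-CK}\ge\mu^{-CW}$. We bound the density of its output $\gamma$ as follows.

- There are at most $\mu^{CW}$ ways to specify which points were added, where the pieces begin, and where points were deleted.
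- Each added point, including the first point of a piece, has conditional density at most $L^C$.
- Integration over each deleted point contributes at most $L^C$.
- The pieces have joint density $\prod_jw(\mathcal P_j)\le e^{CW}w(\gamma)$, because $E(\gamma)$ is covered by the sets $E(\mathcal P_j)$ and $O(W)$ balls of bounded radius.

The output density is thus at most $\mu^{CW}w(\gamma)$. The successful outputs have total weight at least $\mu^{-CW}$. Fixing their number of steps loses at most a factor $\mu$, which proves the statement on towers.

### D. Trapping probability

We now form a *loop*. From the origin, follow a tower. Continue with $l$ unit steps upward, $4W$ in the direction $e_2$, and $l$ downward. Follow a second tower turned upside down, and return by unit steps along the $e_2$ axis to $2e_2$.

Choose $l=O(W)$ so that the total number of steps is exactly $\mu$. To adjust parity, the upper horizontal segment may be divided into $4W-1$ equal steps. Allow errors $1/100$ in the new points.

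The two towers are disjoint, and the new points meet them only at their straight ends. The loops $(v_0,\dots,v_\mu)$ are therefore admissible. They have diameter at most $C\mu$ and total weight at least $\mu^{-CW}$.

Suppose the walker reaches $v_0$, and that the balls of the loop contain only loop points. Suppose the same for the closing ball, centered at $v_\mu$ and passing through $v_0$. The walker follows the loop once by admissibility. From then on, exactly one loop point is free at each step, namely the next one in cyclic order. The walker is trapped forever.

Put $\delta=\mu^{-8d}$. Consider a stopping time at which the following conditions hold:

- the growing ball has radius $r\le\mu^2$;
- it touches an unexplored open ball $\mathcal B$ of radius at least $\mu^4$, contained in the medium;
- no free point already discovered lies within $r+\delta$ of the walker.

*With conditional probability at least $q=\mu^{-CW}$, the walker enters $\mathcal B$ at this step and all its later balls lie in $\mathcal B$.*

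To see this, let $x^*$ be the point of contact, and orient $e_1$ toward the center of $\mathcal B$. Require points within $\delta/100$ of $x^*+\tau_je_1$, where
$$\tau_1=\delta/2,\qquad\tau_{j+1}=\tau_j+\min(1,\tau_j/2),$$
until $\tau_j\ge10$. There are $O(\ln\mu)$ of them. Start a loop two units above the last one, with the same tolerance.

The first step searches an additional volume at most $C(r+\delta)^{d-1}\delta\le C$, and meets no previously discovered free point. All later balls lie in $\mathcal B$. The entry points followed by the loop form an admissible route. No ball of the loop contains an entry point, since these lie at least about $2$ below $v_0$ and about $\sqrt8$ from $v_\mu$.

By the Mecke equation, the probability that all these points are present, and that the balls contain no other undiscovered points, is at least
$$(c\delta^d)^{C\ln\mu}\,\mu^{-CW}.$$
After enlarging $C$, this is the claimed bound.

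### E. Number of visited points

Let $\mu\ge\sqrt{\ln N}$. We may assume that the bulk is nonempty. By Poisson tail bounds, the following holds outside an event of probability at most $N^{-3}$. Every ball of radius $\mu^2$ centered in the cube contains at least $\mu+1$ points, and every ball of radius $3\mu^4$ contains at most $C\mu^{4d}$ points. All steps then have length at most $\mu^2$.

Consider the centers $o\in(\mu^4/d)\mathbb Z^d$ for which $B(o,2\mu^4)$ lies in the cube. The balls $B(o,\mu^4)$ cover the bulk. Divide the centers into $(5d)^d$ families, each with spacing $5\mu^4$.

For a center $o$, let $\sigma$ be the smaller of $2\mu^4$ and the distance from $o$ to the explored region at the beginning of the current step. The *trial* at $o$ is the first time at which $\sigma\ge\mu^4$ and the conditions of Sec. IV D hold with $\mathcal B=B(o,\sigma)$.

Suppose the walker starts outside $B(o,2\mu^4)$ and eventually visits $B(o,\mu^4)$. Each decrease of $\sigma$ is caused by a step between two points of $B(o,3\mu^4)$, and no ordered pair causes two decreases. There are thus at most $C\mu^{8d}$ decreases, while $\sigma$ falls by at least $\mu^4$.

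Some step beginning with $\sigma>\mu^4$ therefore lowers it by more than $\delta$. During that step the conditions for a trial are met. Apart from at most one center in each family, every visited ball $B(o,\mu^4)$ thus produces a trial.

Given the past, each trial is the last of its family with probability at least $q$. A family has more than $\lceil5q^{-1}\ln N\rceil$ trials with probability at most $N^{-5}$. By the Mecke equation, the probability that this happens for some family and some starting point is at most $CN^{-4}$.

Outside these exceptional events, the number of visited bulk points is at most
$$C\mu^{4d}q^{-1}\ln N\le\exp(CW\ln\mu)\le\exp(\mu^{1-\beta}).$$
Conditioning the Poisson process to have exactly $N$ points multiplies the exceptional probabilities by at most $C\sqrt N$. This proves Eq. (4).

For $\sqrt{\ln N}\le\mu\le(\ln N)^{1+\beta}$, Eq. (4) allows only $N^{o(1)}$ visited bulk points. The boundary layer contains at most $N^{1-1/d+o(1)}$ points with high probability. Every walk therefore visits a vanishing fraction of the medium.

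For $\mu<\sqrt{\ln N}$, percolation fails for a simpler reason. Consider a group of $\mu+1$ points of diameter at most one, with no other point within distance two. Each of $cN$ disjoint boxes of bounded size contains such a group with probability $N^{-o(1)}$. With high probability there are at least two groups, and a walker never leaves the first one it enters.

Consequently, *in every dimension $d\ge2$, if $\mu\le(\ln N)^{1+\beta}$, the probability that some starting point leads to percolation tends to zero.*

## V. CONCLUSION

The mean field formula of Ref. [4] is a rigorous upper bound with an exponentially small error. The conclusion that logarithmic memory suffices, however, depends on both the starting point and the dimension.

From a typical point of a segment, the crossover at $\log_2N$ raises the percolation probability only to $\rho$, which is slightly more than one half. The remaining increase is linear in $\mu/N$, so exploration with probability tending to one needs almost full memory. In dimension two and higher there is no percolation crossover at any constant multiple of $\ln N$.

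We have no closed form for $\rho$, and the exponent $\beta$ has not been optimized. The simulations of Ref. [1] suggest that the range in the plane is polynomial in $\mu$. Proving this would show that the memory needed for percolation is at least a power of $N$.

## References

[1] G. F. Lima, A. S. Martinez and O. Kinouchi, Phys. Rev. Lett. **87**, 010603 (2001); arXiv:cond-mat/0005446.

[2] C. A. S. Terçariol and A. S. Martinez, Phys. Rev. E **72**, 021103 (2005).

[3] C. A. S. Terçariol and A. S. Martinez, *The influence of memory in deterministic walks in random media: analytical calculation within a mean field approximation*, arXiv:0806.2557.

[4] C. A. S. Terçariol, R. S. González and A. S. Martinez, *Exact analytical calculation for the percolation crossover in deterministic partially self-avoiding walks in one-dimensional random media*, arXiv:cond-mat/0702030.

[5] C. A. S. Terçariol, R. S. González and A. S. Martinez, *Optimum exploration memory and anomalous diffusion in deterministic partially self-avoiding walks in one-dimensional random media*, arXiv:cond-mat/0612188.

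[6] C. Bordenave, S. Foss and G. Last, *On the greedy walk problem*, Queueing Syst. **68**, 333 (2011).

[7] A.-L. Basdevant, D. Coupier, J.-B. Gouéré and M. Théret, *The K-th nearest neighbor random walk on a Poisson point process gets trapped*, arXiv:2606.11271.

[8] J. M. Hammersley, Proc. Cambridge Philos. Soc. **57**, 516 (1961).

[9] R. Arratia, L. Goldstein and L. Gordon, Ann. Probab. **17**, 9 (1989), Theorem 1.

[10] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.

[11] S. Zuyev, Adv. Appl. Probab. **31**, 355 (1999).
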